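\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\wm}{\widetilde M}
\newcommand{\dTC}{\operatorname{dTC}}
\newcommand{\g}{\mathsf g}
\newcommand{\e}{\varepsilon}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent P r o o f. }
\newcommand{\qed}{\hfill$\square$}
\begin{document}

\begin{center}
{\Large On the number of geodesic segments\\[2mm] forced by the topology of a manifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf 1. Introduction}

\medskip
Let $M$ be a closed connected manifold of dimension $n\ge2$. For a metric $d$ on $M$, let $N(d)$ be the supremum of the number of segments (length minimizing paths) connecting two points. Let $\nu(d)\le N(d)$ be the largest number of pairwise non-homotopic segments connecting two points. Using the convexity of the distance function, Horja [9] proved that $N\ge 2n+1$ in negative curvature and $N\ge n+1$ in non-positive curvature; in both cases $N=\nu$. He asked when the second bound can be improved and whether smoothness is needed. We show that these bounds need neither the curvature nor the smoothness of the metric, and we identify the homotopy invariant behind them.

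The invariant is the distributional topological complexity $\dTC(M)$ of [6] and [12]. Every geodesic or Finsler metric has $N\ge\dTC(M)+1$ (theorem 3.2). If $M$ merely admits a metric of negative curvature, then {\sl every} such metric on $M$ has $\nu\ge2n+1$, and a generic Riemannian metric has $N=2n+1$ (theorem 3.3, corollary 3.4).

The larger part of the paper proves converses, by constructing metrics with few segments. For $M$ smooth and aspherical, $n\ge 3$, we obtain
$$\min_{F\ {\rm Finsler}}\nu(F)=\dTC(M)+1\qquad\hbox{whenever }\dTC(M)\ge n+2 .$$
Only the values $\dTC(M)=n,\,n+1$ are left out, and for them the error is at most two. Theorem 3.5 gives the version for all closed smooth manifolds, and the version for Riemannian metrics. It characterizes, by a homotopy condition, the manifolds on which every metric has Horja's $2n+1$ non-homotopic segments.

For $N$ itself, a suitable Morse function with $m$ critical values yields a piecewise Riemannian metric with $N\le 2m-1$, in any dimension $n\geq3$ (theorem 3.7). Thus the least value of $N$ over all geodesic metrics is exactly $n+1$ for complex projective spaces, flag manifolds and projective toric manifolds of real dimension $n\ge4$. Finally, every closed Riemannian manifold has two points connected by three segments, unless it is an odd-dimensional topological sphere or a homotopy real projective space; both exceptions occur (theorem 3.9).

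The values of the topological invariants for torsion-free and hyperbolic groups are known from Farber--Mescher [7], Dranishnikov [4], [5] and Knudsen--Weinberger [12]; see also [10]. The homological argument in theorem 3.3 is a variant of theirs. Martelli [13] proved that simple spines of aspherical manifolds have vertices, a combinatorial relative of the bound $n+1$. The geodesic complexity of Recio-Mitter [14] also links segments to motion planning, but it counts domains of continuity and not segments. Multiple segments were studied by Zamfirescu [17], [18] and, for generic metrics, by Rouyer [15]; we claim no novelty for smooth surfaces. Prescribing distances by making an embedded graph short is a familiar device, see [8].

\bigskip
\noindent{\bf 2. Preliminaries}

\medskip
A {\sl geodesic metric} on $M$ induces the topology of $M$ and connects any two points by a segment. Finsler metrics are smooth and need not be reversible. Segments are parametrized on $[0,1]$ with constant speed, so they form a compact set of paths. Homotopies of paths fix the endpoints.

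A {\sl $k$-planner} assigns to each $(x,y)\in M\times M$ a probability measure with at most $k$ atoms on the paths from $x$ to $y$, continuously in the weak topology. The least possible $k$ is $\dTC(M)+1$. By [6], $\dTC$ is a homotopy invariant, and $\dTC(M)\ge r$ if there are $r$ classes in $H^*(M\times M;\mathbb Q)$ which vanish on the diagonal and have non-zero product.

Replacing paths by their homotopy classes gives {\sl coarse $k$-planners} (compare [11]). Explicitly, let $\Gamma=\pi_1(M)$ act on the universal cover $\wm$. Let $\Delta_k(\Gamma)$ be the set of probability measures on $\Gamma$ with at most $k$ atoms, with the $\ell^1$ metric. It is the $(k-1)$-skeleton of a simplex, hence $(k-2)$-connected, and $\Gamma^2$ acts on it by $(a,b)g=agb^{-1}$. A coarse $k$-planner is an equivariant continuous map
$$\varphi=(\varphi_g)_{g\in\Gamma}:\wm\times\wm\to\Delta_k(\Gamma),$$
where $g$ stands for the class of paths which lift to paths from $x$ to $gy$. It is {\sl symmetric} if $\varphi_e(x,x)=1$ and $\varphi_g(x,y)=\varphi_{g^{-1}}(y,x)$. Let $\kappa(M)$, respectively $\kappa_s(M)$, be the least $k$ for which a coarse, respectively symmetric coarse, $k$-planner exists. Both are homotopy invariants. If $M$ is aspherical, then $\kappa(M)=\dTC(M)+1$, since passing from paths to their classes is then a fibre homotopy equivalence over $M\times M$.

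\st{Lemma 2.1.} {\it For a geodesic or Finsler metric, $\nu(d)\ge\kappa(M)$. If $d$ is symmetric, then $\nu(d)\ge\kappa_s(M)$.}

\pf Let $\tilde d$ be the lifted length metric, and put
$$E_g(x,y)=\tilde d(x,gy)-\min_{a\in\Gamma}\tilde d(x,ay).$$
The classes containing segments are those with $E_g=0$. The action is proper and cocompact, so for some $\e>0$ at most $\nu(d)$ of the $E_g$ are less than $\e$ at any point, and only $E_e$ is when $x=y$. Take $\varphi_g$ proportional to $\max(0,\e-E_g)$. \qed

\st{Lemma 2.2.} {\it On a smooth $M$, a residual set of $C^\infty$ Riemannian metrics has $N\le2n+1$.}

\pf Fix a distance on paths and $\e>0$. Call $2n+2$ segments with common endpoints a {\sl bad tuple} if their mutual distances are at least $\e$. The metrics without bad tuples form an open set, and it suffices to prove that it is dense.

Fix $\g$. Distinct segments with common endpoints have disjoint interiors, so for a bad tuple the functionals $v\mapsto\int_{\gamma_i}v$ on $C^\infty(M)$ are linearly independent. By compactness there is a finite-dimensional space $V$ of functions on which they are independent for all bad tuples of all the metrics $e^{2v}\g$, with $v\in V$ small.

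The distance from $x$ to $y$ in $e^{2v}\g$ is a locally semiconcave function of $(x,y,v)$ for $x\ne y$. Each segment gives a supergradient whose $V$-component is its functional. Hence a bad tuple makes the superdifferential at least $(2n+1)$-dimensional. For a semiconcave function of $q$ variables, the points where the superdifferential has dimension at least $j$ form a set of Hausdorff dimension at most $q-j$ [1]. Here $q-j=\dim V-1$, so almost every small $v$ has no bad tuple. \qed

\medskip
Both of our constructions use finitely many {\sl rooms}, in which travel is almost free, connected pairwise by {\sl doors}. A {\sl system of tolls} of size $\ell>0$ consists of numbers $\ell_{ii}=0$ and $\ell_{ij}\in(\ell,1.1\ell)$ for $i\ne j$, the latter linearly independent over $\mathbb Q$. In a {\sl symmetric} system $\ell_{ij}=\ell_{ji}$, and independence is required for $i<j$. The next lemma is the usual genericity argument from transport problems.

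\st{Lemma 2.3.} {\it For a system of tolls, symmetric or not, there is $\e_0>0$ with the following property. Let $a_i,b_j$ be real numbers. Let $E$ be a non-empty set of pairs $(i,j)$ at which $a_i+\ell_{ij}+b_j$ is within $\e_0$ of its minimum, and let $I,J$ be the sets of their first and second entries. Then $|E|\le|I|+|J|-1$. Moreover, if $(h,h)\notin E$, then $h\notin I\cap J$.}

\pf Suppose $(i,h),(h,j)\in E$ with $i\ne h\ne j$. Comparison with $(i,j)$ and $(h,h)$ gives $\ell_{ih}+\ell_{hj}\le\ell_{ij}+2\e_0$, which is false for small $\e_0$. This proves the second assertion. It also shows that $E$ never contains both $(i,h)$ and $(h,i)$ with $i\ne h$.

Regard $E$ as a bipartite graph on $I\sqcup J$. Along a cycle, the alternating sum of the tolls has absolute value at most $|I|\e_0$. But it is one of finitely many non-trivial combinations of independent numbers. So for small $\e_0$ the graph is a forest. \qed

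\bigskip
\noindent{\bf 3. Main results}

\medskip
A segment can split into several when its endpoints move, so the proof of lemma 2.1 does not apply to $N$. The following proposition merges such clusters.

\st{Proposition 3.1.} {\it Let $G$ be a compact set of paths in $M$ such that every ordered pair of points is connected by at least one and at most $k$ members of $G$. Then $M$ has a $k$-planner.}

\pf Embed $M$ in a euclidean space as a retract of its $2\e$-neighbourhood, and use the supremum norm on paths. For $z\in M\times M$ let $G_z$ be the set of members of $G$ with endpoints $z$. Choose $0<\delta_z<\e$ such that they are more than $4\delta_z$ apart. By compactness, $z$ has a neighbourhood $U_z$, of diameter less than $\e$, such that each $\gamma\in G$ with endpoints in $U_z$ is within $\delta_z$ of a unique $c_z(\gamma)\in G_z$.

Take a finite subcover $U_i$, with data $\delta_i,c_i$, and a partition of unity $t_i$ with compact supports in $U_i$. Take a second finite partition of unity $s_j$, and paths $\gamma_j\in G$ with endpoints in the support of $s_j$. Make it so fine that the endpoints of $\gamma_j$ lie in $U_i$ whenever the supports of $s_j$ and $t_i$ meet. For $s_j(z)>0$ put
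$$\beta_j(z)=\sum_i t_i(z)\,c_i(\gamma_j).$$
This path is within $\e$ of $\gamma_j$. Its endpoints do not depend on $j$ and are within $\e$ of $z$. Add the affine path which corrects the endpoints to $z$, retract to $M$, and give the resulting path the weight $s_j(z)$. This defines a continuous family of measures.

To count the atoms at $z$, choose $h$ with $t_h(z)>0$ and $\delta_h$ least. Suppose $c_h(\gamma_j)=c_h(\gamma_{j'})$. For every $i$ with $t_i(z)>0$, the paths $c_i(\gamma_j)$ and $c_i(\gamma_{j'})$ are then within $2\delta_h+2\delta_i\le4\delta_i$ of each other, so they coincide. Thus $\beta_j(z)$ is determined by $c_h(\gamma_j)$, which takes at most $k$ values. \qed

\st{Theorem 3.2.} {\it Every geodesic or Finsler metric on $M$ has $N\ge\dTC(M)+1$. In particular, if $\omega^r\ne0$ for a rational cohomology class $\omega$ of positive even degree, then $N\ge2r+1$.}

\pf Apply proposition 3.1 to the set of segments. The class $(\omega\otimes1-1\otimes\omega)^{2r}$ has the non-zero component $\pm\binom{2r}{r}\omega^r\otimes\omega^r$. \qed

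\medskip
For example, every closed convex surface, smooth or not, has two points connected by three segments.

\st{Theorem 3.3.} {\it Suppose that a homomorphism from $\pi_1(M)$ to a torsion-free group $\Pi$ sends the fundamental class of $M$, over some field, to a non-zero class $\alpha\in H_n(\Pi)$. Give $M$ any geodesic or Finsler metric.

(i) Every point is connected to some point by $n+1$ pairwise non-homotopic segments.

(ii) If $\Pi$ is hyperbolic, then $\nu\ge2n+1$.}

\pf (i) Suppose at most $k$ classes of segments connect $p$ to any point. The proof of lemma 2.1, with $x$ fixed, gives an equivariant map $\wm\to\Delta_k(\Gamma)\to\Delta_k(\Pi)$. Locally it takes values in a finite subcomplex. As $\Pi$ acts freely on $\Delta_k(\Pi)$, the map $M\to B\Pi$ factors through a complex of dimension $k-1$. Hence $k-1\ge n$.

(ii) Suppose $\nu\le2n$. By lemma 2.1, the class $\alpha\times\alpha\in H_{2n}(\Pi^2)$ comes from the equivariant homology $H^{\Pi^2}_{2n}(\Delta_{2n}(\Pi))$.

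The centralizer $C$ of a non-trivial element of $\Pi$ is infinite cyclic and is its own normalizer, and roots in $\Pi$ are unique (see [3]). Call the cosets of these subgroups {\sl lines}. Two distinct elements lie on exactly one line. Let $Y_0$ consist of the vertex set $\Pi$ and all the simplices contained in lines, and let $Y=Y_0\cup\Delta_{2n}(\Pi)$.

If $(a,b)\neq(e,e)$ preserves a simplex $\sigma$, then some power of it fixes all $g\in\sigma$. Uniqueness of roots gives $a=gbg^{-1}$. So $a\ne e$ commutes with $g'g^{-1}$ for all $g,g'\in\sigma$, and $\sigma$ lies in a line. Therefore $(Y,Y_0)$ is a free relative complex of dimension less than $2n$, and $H^{\Pi^2}_{2n}(Y,Y_0)=0$.

The stabilizer of the line $C$ is $C\times C$. It acts transitively on $C$, with the diagonal as point stabilizer. Hence $H_{2n}^{\Pi^2}(Y_0,\Pi)$ is a sum of copies of $H_{2n}(T^2,S^1)=0$.

It follows that $\alpha\times\alpha$ comes from the vertex set. That is, it is the image of some $\beta\in H_{2n}(\Pi)$ under the diagonal homomorphism. Projection to the first factor gives $\beta=0$, whereas $\alpha\times\alpha\ne0$ by the K\"unneth formula. \qed

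\st{Corollary 3.4.} {\it If a smooth $M$ has a map of non-zero degree (integral or modulo $2$) to a closed negatively curved manifold, then every geodesic or Finsler metric on $M$ has $\nu\ge2n+1$, and a generic Riemannian metric has $\nu=N=2n+1$.}

\medskip
This follows from theorem 3.3 and lemma 2.2. Theorem 3.3 also gives the bounds $n+1$ and $2n+1$ for locally CAT$(0)$ and locally CAT$(-1)$ topological manifolds, as expected in [9]. We turn to the converses.

\st{Theorem 3.5.} {\it Let $M$ be smooth, $n\ge3$. With $F$ ranging over the Finsler metrics and $\g$ over the smooth Riemannian metrics,
$$\kappa(M)\le\min_F\nu(F)\le\max\{\kappa(M),n+3\},$$
$$\kappa_s(M)\le\min_\g\nu(\g)\le\max\{\kappa_s(M),n+3\}.$$}

\pf The lower bounds are lemma 2.1. Let $\varphi$ be a coarse $k$-planner with $k\ge n+3$, symmetric in the Riemannian case. We construct a metric with $\nu\le k$.

We may assume $\varphi_e(x,x)=1$ in both cases. Indeed, $\varphi$ is a section of a bundle over $M\times M$ with $n$-connected fibre. So on the diagonal it is homotopic to the section $e$, and the homotopy extends.

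Put $S(z)=\{g:\varphi_g(z)\ge1/k\}$. These sets are non-empty and equivariant, and $S(z')\subset S(z)$ for $z'$ near $z$. Fix a Riemannian metric $\g_0$, to which unspecified distances refer. There is $\delta>0$ such that the union of the sets $S(z)$ over any $\delta$-ball of $\wm\times\wm$ has at most $k$ elements.

{\sl Step 1: the rooms.} Take a triangulation with vertices $v_i$ whose closed dual cells $P_i$ have diameter less than $\delta/8$, also when lifted to $\wm$. No point lies in more than $n+1$ cells. The points lying in three or more cells form a set $T$ of codimension two.

For each ordered pair $i\ne j$ (only for $i<j$ in the Riemannian case) choose a class of paths from $v_i$ to $v_j$ which belongs to $S$. Represent it by an arc $c_{ij}$ from $v_i$ to an interior point $w_{ij}$ of $P_j$, followed by a path in $P_j$. Since $n\ge3$, we can arrange that the arcs are embedded, avoid $T$ and the other vertices, and meet only at common initial points. We also arrange that $c_{ij}$ meets $P_i$ only in an initial subarc and is geodesic near $w_{ij}$.

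Let $Z_i$ be the union of $v_i$ and the arcs issuing from it. The set $U_i=P_i\cup Z_i$ is contractible, so its lifts are disjoint. Choose $\eta<\delta/100$ so small that:
\begin{itemize}
\item distinct lifts of any one $U_i$ are more than $20\eta$ apart, and loops shorter than $20\eta$ are contractible;
\item a ball of radius $20\eta$ in $M$ meets at most $n+1$ of the $U_i$, and at most three if it meets $Z=\bigcup Z_i$.
\end{itemize}
Add arcs inside $P_i$ to enlarge $Z_i$ to a connected finite graph $A_i$ which is $\eta$-dense in $P_i$. Make these graphs disjoint, except that near $w_{ij}$ the graphs $A_i$ and $A_j$ are the two halves of a geodesic.

{\sl Step 2: the doors.} In the Riemannian case let $F_0$ be the norm of $\g_0$. In the Finsler case, modify this norm near each $w_{ij}$ to
$$F_0(v)=|v|-\tfrac12\chi\,d\tau(v).$$
Here $\chi$ is a cutoff function equal to $1$ near $w_{ij}$, $|d\tau|=1$, and $\tau$ is arc length on the geodesic, increasing towards $A_j$. Crossing backwards then costs three times as much as crossing forwards.

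Take tolls of size $\ell\ll\eta$, symmetric in the Riemannian case. Shorten $c_{ij}$ so as to leave a gap of $F_0$-length $\ell_{ij}$. This is the door from $A_i$ to $A_j$; in the Riemannian case it serves both directions. For small $\ell$, a path of $F_0$-length at most $2\ell$ between distinct lifted rooms goes from a lift of some $A_i$ to the lift of some $A_j$ behind the corresponding door. Its length is then at least $\ell_{ij}$.

Let $\e\ll\ell$ and $4\e\le\e_0$. Choose disjoint closed neighbourhoods $A_i'$ of the $A_i$, of radius much less than $\e$. Put $F=\rho F_0$, where $0<\rho\le1$ is smooth and equals $1$ outside the $A_i'$. Make $\rho$ so small on the $A_i$ that any two points of $A_i'$ are connected in $A_i'$ with $F$-length at most $\e$.

{\sl Step 3: the segments.} The $F$-distance from any point of $A_i'$ to any point of $A_j'$ is at most $\ell_{ij}+2\e$. So the $F$-diameter of $M$ is at most $4\eta$. The part of an $F$-segment outside the $A_i'$ therefore has $\g_0$-length at most $8\eta$.

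Call a segment from $x$ to $y$ {\sl direct} if it misses all the $A'_i$. All direct segments from $x$ to $y$ are homotopic. Any other segment has a {\sl type} $(i,j)$, given by the first and last rooms it visits. A passage between distinct lifted rooms costs at least $\ell-2\e$ through a door, and at least $2\ell-2\e$ otherwise. Hence a lifted segment of type $(i,i)$ visits only one lifted room. One of type $(i,j)$, $i\ne j$, visits exactly two, joined by the door from $A_i$ to $A_j$. Its endpoints are within $9\eta$ of these lifts of $A_i$ and $A_j$. By the choice of $\eta$, the type determines the homotopy class.

Put $a_i=d_F(x,A_i')$ and $b_j=d_F(A_j',y)$. The number $a_i+\ell_{ij}+b_j$ is at least $d_F(x,y)-2\e$ for all $(i,j)$. It is at most $d_F(x,y)+2\e$ for the types which occur. So lemma 2.3 applies to the set of these types.

Suppose $x$ or $y$ is within $9\eta$ of $Z$. Then one of $|I|,|J|$ is at most $3$ and the other is at most $n+1$, so there are at most $n+3$ types. If there is also a direct segment, then $x$ and $y$ are within $8\eta$ of each other, and $|I|,|J|\le3$. In that case there are at most $5+1\le n+3$ classes.

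Suppose neither point is within $9\eta$ of $Z$. Fix lifts $\tilde x,\tilde y$, and let a segment of type $(i,j)$ lift to a path from $\tilde x$ to $g\tilde y$. These points are within $\delta/4$ of the lifts $\tilde v,\tilde v'$ of $v_i,v_j$ in the first and last lifted rooms. By construction $e\in S(\tilde v,\tilde v')$, so $g\in S(\tilde v,g^{-1}\tilde v')$. For a direct segment the same holds with $\tilde v=\tilde v'=\tilde x$. The pair $(\tilde v,g^{-1}\tilde v')$ lies in the $\delta$-ball about $(\tilde x,\tilde y)$, so at most $k$ elements $g$ occur. \qed

\st{Corollary 3.6.} {\it Let $M$ be smooth, $n\ge3$. Every Riemannian metric on $M$ has $\nu\ge2n+1$ if and only if $\kappa_s(M)=2n+1$. Every Finsler metric does if and only if $\kappa(M)=2n+1$. If $M$ is aspherical and $\dTC(M)\ge n+2$, then $\min_F\nu(F)=\dTC(M)+1$.}

\pf We have $n+3\le2n$, and $\kappa\le\kappa_s\le2n+1$ by lemmas 2.1 and 2.2. Apply theorem 3.5. \qed

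\medskip
The second construction controls the segments themselves, and so applies also to simply connected manifolds.

\st{Theorem 3.7.} {\it Let $M$ be smooth, $n\ge3$. Suppose that $M$ has a Morse function with $m\ge3$ critical values, one local minimum and one local maximum, such that the regular points of each level form a connected set. Then $M$ has a geodesic metric with $N\le2m-1$. It is Riemannian outside finitely many smooth spheres and arcs.}

\medskip
The conditions on the extrema and the levels hold if no critical point has index $1$ or $n-1$. Indeed, there is then one minimum and one maximum, and the gradient lines connecting them fill the complement of a set of codimension two.

\pf Call the function $t$, its critical values $0=c_0<\dots<c_{m-1}$, and its minimum $p$. Take a gradient-like field, standard in Morse charts, and rescale it off the critical points to a field $\xi$ with $\xi t=1$. Flow boxes have coordinates $(u,t)$, with $u$ constant on orbits. We shall choose three parameters in turn: $\ell$ small, $\lambda$ large, $\e$ small.

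{\sl Step 1: rooms and doors.} Consider a smooth closed ball $B=\{\rho\le0\}$, with $d\rho\ne0$ and $dt\neq0$ on its boundary. Call it {\sl flow-convex} if each orbit meets it in a connected set, and $\xi\xi\rho>0$ wherever $\rho=\xi\rho=0$.

For $0\le i<j\le m-1$ choose distinct orbits $L_{ij}=L_{ji}$ from the minimum to the maximum. Put $B_{m-1}=\{t\ge c_{m-1}-\delta\}$, with $\delta$ small.

For $0<i<m-1$ take, in the level $c_i$, small cone neighbourhoods of the critical points and small discs about the points of the orbits $L_{ij}$, $j\ne i$. Connect them in the pattern of a tree by thin tubes which avoid the other chosen orbits. Write the resulting set as $\{\psi\ge0\}$, where $\psi\le1$, $\psi=1$ near the critical points, and $0$ is a regular value. Extend $\psi$ to nearby levels, constant on orbits, and put
$$B_i=\{(t-c_i)^2\le\delta^2\psi\}.$$
This is a boundary connected sum of standard Morse neighbourhoods and balls, so it is a ball. It is flow-convex, because orbits are tangent to its boundary only where $t=c_i$.

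Now push the boundaries of $B_i$ and $B_j$ towards each other along the orbits, in a thin flow box about $L_{ij}$, until they touch at one point. Then open a gap there. We obtain, in a small {\sl door chart},
$$B_i=\{t\le t_0-|u|^2\},\qquad B_j=\{t\ge t_0+\ell_{ij}+|u|^2\},\eqno(1)$$
where the $\ell_{ij}$ are symmetric tolls of size $\ell$. For $i=0$, shape $B_j$ in the same way, and call the part $t\le t_0$ of $L_{0j}$, together with $p$, the {\sl $j$-th leg}. The room $B_0$ is the tree formed by the legs.

Only transverse boundary points were moved, so the balls remain flow-convex. Take $\ell$ so small that $t^2>16\ell c_{m-1}$ on the balls, and that every orbit segment of $t$-length at most $2\ell$ between different rooms lies in a door chart.

{\sl Step 2: the metric between the rooms.} Let $W$ be the complement of the interiors of the balls. Cover $W\setminus\{p\}$ by finitely many flow boxes whose upper ends lie inside balls, and whose lower ends lie inside balls or at $p$. Add up tensors $\chi(u)|du|^2$ from these boxes, with bump functions $\chi$, cutting them off near the ends inside the balls. This gives a tensor $Q$ which, on a neighbourhood $K$ of $W\setminus\{p\}$, is flow-invariant and non-negative with kernel $\R\xi$. Shrinking $K$ if necessary, choose for each $\lambda$ a Riemannian metric $\g$ on $M\setminus\{p\}$ with
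$$\g=dt^2+\lambda^2t^2Q\quad\hbox{on }K.$$
Its distance extends to $M$, with a cone point at $p$.

Cover $W\setminus\{p\}$ again by finitely many boxes with ends as above, now contained in $K$. In each of them, $\g$ is part of the euclidean cone over a disc with metric $\lambda^2Q$. Call a geodesic in $W$ with no interior point at $p$ a {\sl chord}. Chords ending at $p$ are orbit segments. Any other chord projects to a geodesic of length $\theta<\pi$ for $\lambda^2Q$. If its ends have heights $s$ and $t$, its length is
$$D=\sqrt{s^2+t^2-2st\cos\theta}<s+t.\eqno(2)$$
A chord cannot leave a box through its ends. Hence for large $\lambda$ the following hold.

(a) All chords from a point $x\ne p$ lie in one box. A chord is determined by its endpoints, and for nearby endpoints (2) is the length of a nearby $\g$-geodesic.

(b) A chord from $B_i$ to $B_j$, $i\ne j$, has length at least $\ell_{ij}$. Equality holds only for the door, the interval $u=0$ in (1). This is because length is at least the change of $t$, and short chords between different rooms lie in door charts.

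(c) The $j$-th leg has a box running from $p$ into $B_j$, which meets no other leg or ball. Its base contains the disc of radius $3\pi$ about the leg.

We need one more property.

(d) {\it For $x\in W$ and $i\ge1$ there is at most one chord from $x$ to $B_i$ which is orthogonal to $\partial B_i$ and has length $R\le t(x)+2\ell$; here $R=0$ is allowed. If $R>0$, its end is a non-degenerate local minimum of $D(x,\cdot)$ on $\partial B_i$.}

To prove (d), put $s=t(x)$. The positive constants $c,C$ will not depend on $\lambda$. By the choice of $\ell$, such a chord has $s\ge c$ and $\cos\theta\ge t/(4s)\ge c$. Take $Q$-normal coordinates $u$ centred at the orbit of $x$, and put $U=\lambda u$, $\tau=1/t$. The function
$$G=(D^2-R^2)/t=1/\tau+(s^2-R^2)\tau-2s\cos|U|$$
is uniformly convex in $(U,\tau)$, with bounded gradient, on the convex region $|U|\le\arccos c$, $c\le t\le c_{m-1}$.

For $z\in\partial B_i$ and $z'\in B_i$ in the box, with $|u'-u|$ small, we have in the coordinates $(u,\tau)$
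$$d\rho_z(z'-z)\le C|u'-u|^2.\eqno(3)$$
By compactness, it suffices to check this near pairs of points on one orbit. If the points are distinct, flow-convexity makes the left side negative. If they coincide and the orbit is transverse, $\partial B_i$ is a graph over $u$, and Taylor's formula applies. If they coincide and the orbit is tangent, then $\rho_{\tau\tau}>0$. So ${\rm Hess}\,\rho\ge-C|du|^2$ nearby, and Taylor's formula applies again.

Let $z$ be the end of the chord, with $R>0$. Then $G(z)=0$ and $dG_z=-\mu\,d\rho_z$. Here $0<\mu\le C\lambda$, because $|d\rho|\ge c/\lambda$ in the coordinates $(U,\tau)$. For $z'\in B_i$ in the convex region, (3) gives, in these coordinates,
$$G(z')\ge(c-C/\lambda)\,|z'-z|^2 .$$
For large $\lambda$ this proves non-degeneracy. Applied to the longer of two chords, it proves uniqueness. We now fix $\lambda$.

{\sl Step 3: the metric $d$.} Let $d_0$ be the path metric of the tree $B_0$. For $i\ge1$ let $d_i$ be the metric on $B_i$ obtained from a diffeomorphism with a euclidean ball. Let $d$ be the largest metric with $d\le d_\g$ on $M$ and $d\le\e d_i$ on every $B_i$. It is a geodesic metric, bi-Lipschitz to $d_\g$ and locally equal to it off the rooms.

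Embed $(B_i,d_i)$ isometrically in a normed space, using $\ell^1$ for the tree. Extend the embedding to a $d_\g$-Lipschitz map $\Phi$ on $M$, constant on the other rooms. For small $\e$, the map $\e\Phi$ is $1$-Lipschitz for $d$, and locally $\frac12$-Lipschitz off $B_i$. Thus a $d$-segment with ends in $B_i$ is the unique $d_i$-segment.

Every $d$-segment therefore consists of chords and of segments in distinct rooms. Points of $B_i$ and $B_j$ are at distance at most $\ell_{ij}+O(\e)$. So by (b) a segment visits at most two rooms. As in theorem 3.5, it is either direct or has a type $(i,j)$. Lemma 2.3 applies to the types, with $a_i=d(x,B_i)$ and $b_j=d(B_j,y)$. The first chord has length at most $t(x)+2\ell$, since one can follow the orbit of $x$ down to a room and then use a door. The last chord satisfies the same bound with $t(y)$.

{\sl Step 4: for small $\e$, two points are connected by at most one segment of each type.}

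A segment of type $(0,0)$ is determined by its first and last points $z,z'$ on the tree. If $x$ lies in the box of a leg at an angle $0<\theta<\pi$ from it, then $z$ lies on that leg, and by (2) the function $D(x,z)$ is strictly convex there. Otherwise $z$ is determined by $x$: it is $x$, the tip of a leg, or $p$. The same holds for $z'$. So $D(x,z)+\e d_0(z,z')+D(z',y)$ is strictly convex in the variables that are free. It is at least $d(x,y)$, with equality for each segment of this type. This proves uniqueness.

Next let $i,j\ge1$. Suppose that, for a sequence $\e\to0$, there are two segments of type $(i,j)$ with common endpoints $x,y$. Pass to a subsequence along which all the points involved converge. Each segment is determined by its break points on $\partial B_i$ and $\partial B_j$. These locally minimize
$$\Psi=D(x,z_1)+\e d_i(z_1,z_2)+D(z_2,z_3)+\e d_j(z_3,z_4)+D(z_4,y),$$
since $\Psi\ge d(x,y)$. If $x\in B_i$, then $z_1=x$ is not a variable, and similarly for $y$. If $i=j$, the three middle terms are replaced by $\e d_i(z_1,z_4)$.

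In local coordinates on the spheres, the terms containing $\e$ are $O(\e)$-Lipschitz. They become convex after adding $O(\e)|z|^2$, because the norm of a smooth map is a supremum of functions with uniformly bounded Hessians. In particular, the gradient of $D(x,\cdot)$ on $\partial B_i$ at $z_1$ is $O(\e)$. So the limit of the first chord is orthogonal or trivial. By (d), $z_1$ has the same limit for both segments, and likewise $z_4$. By (b), $(z_2,z_3)$ tends to the ends of the door.

We claim that, on the coordinate interval between the two tuples of break points, each term $D$ has Hessian at least $c>0$ in its own variables. For $D(z_2,z_3)$ this follows from (1), as $D$ is at least the change of $t$, with equality at the door. For $D(x,z_1)$ it follows from (d), if the limiting chord is non-trivial.

If that chord is trivial, let $z_0$ be the point of $\partial B_i$ nearest to $x$, and $r=D(x,z_0)>0$. Near $z_0$ the Hessian of $D^2$ lies between two positive constants. So $|dD|=O(\e)$ gives $|z_1-z_0|=O(\e r)$ for both segments, and hence on the whole interval. There $|dD|=O(\e)$ again, and
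$${\rm Hess}\,D=\bigl(\tfrac12{\rm Hess}\,D^2-dD\otimes dD\bigr)/D\ge c.$$
The term $D(z_4,y)$ is treated in the same way. Thus for small $\e$ the function $\Psi$ is strictly convex on the interval. It equals $d(x,y)$ at both ends and is never smaller, a contradiction.

For the type $(0,j)$, $j\geq1$, the chord between the rooms is close to the door. It starts at the tip $q$ of the leg. Otherwise, moving its initial point up the leg would shorten it at a rate close to $1$, at a cost of rate at most $\e$. The part from $x$ to $q$ has type $(0,0)$, and so is unique. The part from $q$ to $y$ is unique by the argument for the type $(j,j)$. The type $(j,0)$ is symmetric.

{\sl Step 5: the count.} By lemma 2.3 at most $2m-1$ types occur, and by (a) there is at most one direct segment. It remains to show that, if there is a direct segment, at most $2m-2$ types occur.

If the type $(0,0)$ does not occur, then $0\notin I\cap J$, and lemma 2.3 gives this bound. If it occurs, then by (2) its segment is not the union of two chords meeting at $p$. So one of its chords, say the one from $x$, ends on some leg $j$ at a point other than $p$. By (c), $I\subset\{0,j\}$. There are then at most $m+1\le2m-2$ types. \qed

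\st{Corollary 3.8.} {\it Let $M$ be a closed symplectic manifold of dimension $n\ge4$ having a Morse function with only even indices. The least value of $N$ over all geodesic metrics on $M$ is $n+1$. For a product of $r\ge2$ spheres of positive even dimensions it is $2r+1$.}

\pf In the first case make the function self-indexing, so that $m=n/2+1$, and apply theorem 3.2 to the symplectic class. In the second case the sum of the height functions has $m=r+1$. The lower bound comes from $\prod_i(\omega_i\otimes1-1\otimes\omega_i)^2\ne0$, where the $\omega_i$ are the generators of the cohomology of the factors. \qed

\medskip
Since $M$ is not contractible, always $N\ge2$. We finish with the case of equality.

\st{Theorem 3.9.} {\it A closed Riemannian manifold with $N\le2$ is homeomorphic to an odd-dimensional sphere or homotopy equivalent to $\R P^n$. Every odd-dimensional sphere and every $\R P^n$ has such a metric.}

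\pf Fix $p$. For a unit vector $v$ at $p$ let $c(v)$ be its cut point. Let $\sigma v$ be the other vector with the same cut point, or $v$ if there is none. By compactness, the involution $\sigma$ is continuous at its fixed points.

Suppose $\sigma v\ne v$, and put $q=c(v)$. Choose disjoint closed neighbourhoods $V_1,V_2$ of $v,\sigma v$, and a small $r>0$. Put $f_j=r+d(\exp(rV_j),\cdot)$, so that $d(p,\cdot)=\min(f_1,f_2)$ near $q$. A single segment realizes $f_j(q)$. So $f_j$ is strictly differentiable at $q$, and the two gradients are different. Hence $\Sigma=\{f_1=f_2\}$ is a Lipschitz hypersurface near $q$.

Each $z\in\Sigma$ near $q$ is reached from $p$ by exactly one segment with direction $v_j(z)\in V_j$, for $j=1,2$. The maps $v_j$ are continuous and injective. By invariance of domain, the image of $v_1$ is a neighbourhood of $v$. On it, $\sigma=v_2\circ c$ is continuous.

Thus $M$ is a disc with its boundary identified by a continuous involution. Equivalently, $M$ is the quotient of the suspension $S^n$ by $(v,s)\mapsto(\sigma v,-s)$. If this involution is free, $M$ is homotopy equivalent to $\R P^n$.

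Otherwise we use standard facts on involutions [2, chapters II and III]. The quotient $M$ is simply connected. In characteristic different from $2$, its cohomology injects into that of $S^n$. The fixed set $X$ has the mod $2$ \v Cech cohomology of a sphere $S^k$. With these coefficients, the Smith sequences give
$$H^{i+1}(M)\cong H^i(M,X)\cong\begin{cases}\mathbb Z/2,&i>k,\\0,&i\le k,\end{cases}\qquad(1\le i\le n-2).$$
Poincar\'e duality gives $H^{n-1}(M)=0$. So $k\ge n-2$, and all these groups vanish. Hence $M$ is a homotopy sphere, and so is homeomorphic to $S^n$. Theorem 3.2 excludes even $n$.

The round $\R P^n$ has $N=2$. On an odd-dimensional sphere take the Berger metric obtained by dividing $S^n\times\R$ by the action $(x,\theta)\mapsto(e^{is}x,\theta+s)$; for $S^3$ see [16]. Write the hermitian product of $x$ and $y$ as $\varrho e^{\pm i\phi}$, with $0\le\phi\le\pi$. The squared distance is the minimum over $\psi\in\R$ of
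$$\alpha(\psi)^2+(\phi-\psi)^2,\qquad\alpha(\psi)=\arccos(\varrho\cos\psi).$$
If $\varrho=0$, the minimizer is unique. Let $\varrho>0$. Half the derivative, divided by $\pi-\psi$, is
$$\varrho\,\frac{\alpha}{\sin\alpha}\,\frac{\sin\psi}{\pi-\psi}-1+\frac{\pi-\phi}{\pi-\psi},$$
which is strictly increasing on $(0,\pi)$. So there is exactly one minimizer in $[0,\pi]$. Since $\alpha$ is even and $2\pi$-periodic, any other minimizer is its mirror image in $\phi$. At a minimizer $\alpha<\pi$, so each minimizer gives just one segment. \qed

\st{Remark 3.10.} Three questions are left open. We do not know whether the term $n+3$ can be removed from theorem 3.5, whether $\kappa_s=\kappa$ always holds, or whether the metric of theorem 3.7 can be made smooth. Also, unlike the theorems of [9], our lower bounds do not say that the two points realize a local maximum of the distance.

\bigskip
\noindent{\bf References}

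\medskip
[1] G. Alberti, L. Ambrosio \& P. Cannarsa, {\it On the singularities of convex functions}, Manuscripta Math. {\bf 76} (1992) 421--435.

[2] G. Bredon, {\it Introduction to compact transformation groups}, Academic Press, 1972.

[3] M. Bridson \& A. Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.

[4] A. Dranishnikov, {\it On topological complexity of hyperbolic groups}, Proc. Amer. Math. Soc. {\bf 148} (2020).

[5] A. Dranishnikov, {\it Distributional topological complexity of groups}, arXiv:2404.03041.

[6] A. Dranishnikov \& E. Jauhari, {\it Distributional topological complexity and LS-category}, arXiv:2401.04272.

[7] M. Farber \& S. Mescher, {\it On the topological complexity of aspherical spaces}, arXiv:1708.06732.

[8] S. Ferry \& B. Okun, {\it Approximating topological metrics by Riemannian metrics}, Proc. Amer. Math. Soc. {\bf 123} (1995).

[9] P. Horja, {\it On the number of geodesic segments connecting two points on manifolds of non-positive curvature}, Trans. Amer. Math. Soc. {\bf 349} (1997) 5021--5030; arXiv:dg-ga/9502009.

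[10] E. Jauhari \& B. Knudsen, {\it Motion planning invariants and families of subgroups}, arXiv:2609.30579.

[11] E. Jauhari \& J. Oprea, {\it On distributional one-category, diagonal distributional complexity, and related invariants}, arXiv:2508.06973.

[12] B. Knudsen \& S. Weinberger, {\it Analog category and complexity}, SIAM J. Appl. Algebra Geom. {\bf 8} (2024).

[13] B. Martelli, {\it Complexity of PL manifolds}, Algebr. Geom. Topol. {\bf 10} (2010).

[14] D. Recio-Mitter, {\it Geodesic complexity of motion planning}, J. Appl. Comput. Topol. {\bf 5} (2021).

[15] J. Rouyer, {\it On antipodes on a manifold endowed with a generic Riemannian metric}, Pacific J. Math. {\bf 212} (2003).

[16] T. Sakai, {\it Cut loci of Berger's spheres}, Hokkaido Math. J. {\bf 10} (1981).

[17] T. Zamfirescu, {\it Points joined by three shortest paths on convex surfaces}, Proc. Amer. Math. Soc. {\bf 123} (1995) 3513--3518.

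[18] T. Zamfirescu, {\it On the number of shortest paths between points on manifolds}, Rend. Circ. Mat. Palermo Suppl. {\bf 77} (2006).

\end{document}
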